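\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Rainbow arborescences]{The rainbow arborescence conjecture\\ for digraphs of small multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yokoi conjectured that from any \(n-1\) spanning arborescences on \(n\) vertices one can select one arc each to form another spanning arborescence. We prove this for every simple digraph and, when \(n\) is large, for every digraph with arc multiplicities at most \(n^{1/8}\). We also show that \(n+o(n)\) arborescences suffice if the multiplicities are \(o(n)\), if the heights are \(o(n)\), or if the directed girth tends to infinity.

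Simple digraphs are handled by an exchange argument. For multigraphs, we reserve a few colors and reduce the problem to connecting a small set of terminals without them. At small multiplicity, this connection can fail only when almost all the arborescences are nearly stars, and that case has a direct solution. The conjecture for unrestricted multiplicities remains open.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let \(V\) be a set of \(n\ge2\) vertices. By an \emph{arborescence} we mean a tree, not necessarily spanning, in which every vertex has a directed path to a distinguished root. Let \(G\) be the disjoint union of spanning arborescences \(A_1,\dots,A_m\) on \(V\), and give the arcs of \(A_j\) the \emph{color} \(j\). A set of arcs is \emph{rainbow} if its colors are distinct. The \emph{multiplicity} \(\mu\) is the largest number of arcs of \(G\) with the same tail and the same head. We call \(G\) \emph{simple} if \(\mu=1\); opposite arcs are allowed.

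In 2019, Yokoi conjectured that \(G\) has a rainbow spanning arborescence whenever \(m=n-1\); see \cite[Conjecture~1.1]{bkyy}, where all arcs have the opposite orientation. The question comes from a matroid generalization of the Ryser--Brualdi--Stein conjecture due to Aharoni, Kotlar and Ziv~\cite{akz}. Their conjecture would give only a rainbow forest with \(n-2\) arcs.

A theorem of Kotlar and Ziv~\cite{kz} shows that \(m=2n-3\) suffices. B\'erczi, Kir\'aly, Yamaguchi and Yokoi~\cite{bkyy,bkyy2} lowered this to \(2n-4\) for \(n\ge3\). They proved the conjecture when every \(A_j\) is a directed path or a star, when at most two vertices are roots of more than one \(A_j\), and when the underlying graph has at most one cycle. They also checked it by computer for \(n\le8\).

For rainbow matchings, multiplicity restrictions led to the asymptotic theorems of Keevash and Yepremyan~\cite{ky} and of Gao, Ramadurai, Wanless and Wormald~\cite{grww}. For arborescences, we show that such a restriction gives the exact statement.

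\begin{theorem}\label{thm:simple}
If \(m=n-1\) and \(G\) is simple, then \(G\) has a rainbow spanning arborescence.
\end{theorem}

\begin{theorem}\label{thm:exact}
There is an \(n_0\) such that, if \(n\ge n_0\), \(m=n-1\) and \(\mu\le n^{1/8}\), then \(G\) has a rainbow spanning arborescence.
\end{theorem}

An asymptotic version holds much more widely. Let the \emph{height} \(\eta\) be the greatest length of a directed path in a single \(A_j\). Let \(g\) be the length of a shortest directed cycle of \(G\), with \(g=n\) if there is none.

\begin{theorem}\label{thm:asymptotic}
There is an absolute constant \(C\) with the following property. If \(\lambda=\min\{\mu,\eta,n/g\}\) and
\[
 m\ge n+C\sqrt{\lambda n}\,\log_2^2(2n/\lambda),
\]
then \(G\) has a rainbow spanning arborescence. In particular, \(n+o(n)\) colors suffice when \(\lambda=o(n)\).
\end{theorem}

The last two theorems rest on a halving argument, which places the colors in a forest with logarithmically many components. Reserved colors then attach these components to a tree prepared in advance. Preparing the final step first is the idea of the absorbing method~\cite{rrs}.

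\section*{Paper organization}

Section~\ref{sec:forests} proves the halving lemma and the reduction to terminals. Section~\ref{sec:exchange} contains the exchange argument for simple digraphs. Section~\ref{sec:joins} connects terminals when colors are in surplus, and Section~\ref{sec:stars} treats a deficit of colors. The three theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:remaining} describes what is left open. Figure~\ref{fig:outline} shows the route to Theorem~\ref{thm:exact}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[box/.style={draw,rounded corners=2pt,align=center,inner sep=5pt,font=\small}]
\node[box] (a) at (0,0) {Reserve colors and choose terminals};
\node[box] (b) at (0,-1.3) {Try to join two terminals (Proposition~\ref{prop:dichotomy})};
\node[box] (c) at (-3.3,-2.9) {All joins succeed:\\complete by Proposition~\ref{prop:exact-reduction}};
\node[box] (d) at (3.3,-2.9) {A star system appears:\\complete by Lemma~\ref{lem:stars}};
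\draw[->] (a)--(b);
\draw[->] (b)--(c);
\draw[->] (b)--(d);
\end{tikzpicture}
\caption{The two outcomes in the proof of Theorem~\ref{thm:exact}.}
\label{fig:outline}
\end{figure}

\section{Rainbow forests and terminals}\label{sec:forests}

Write \(r_j\) for the root of \(A_j\). For \(v\ne r_j\), let \(f_j(v)\) be the head of the arc of color \(j\) leaving \(v\). A \emph{forest} is a union of vertex-disjoint arborescences.

\begin{definition}
A nonempty set \(U\subseteq V\) is \emph{closed} under \(j\) if no arc of color \(j\) leaves \(U\). In that case \(r_j\in U\), and \(A_j\) restricts to a spanning arborescence of \(U\). For a set \(J\) of colors, let \(R_J(v)\) be the set of vertices reachable from \(v\) by a rainbow path with colors in \(J\).
\end{definition}

We collect three elementary facts. The growth arguments in (ii) and (iii) are from \cite[Sections~2 and~3]{bkyy}.

\begin{lemma}[Growth]\label{lem:growth}
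\leavevmode
\begin{enumerate}
\item[(i)] If \(E\) is rainbow and \(z\in V\), then \(E\) contains an arborescence spanning all vertices that can reach \(z\) in \(E\).
\item[(ii)] If \(m=n-1\) and a rainbow arborescence contains the roots of all its unused colors, then it extends to a rainbow spanning arborescence.
\item[(iii)] For every \(v\) and \(J\),
\[
 |R_J(v)|+\bigl|\{j\in J:r_j\in R_J(v)\}\bigr|\ge |J|+1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), keep at each such vertex the first arc of a shortest path to \(z\). For (ii), the set of uncovered vertices is closed under no unused color, so each color in turn attaches a new vertex. For (iii), grow a tree directed away from \(v\), considering each \(j\in J\) once. If \(r_j\) is not in the current tree, an arc of color \(j\) leaves it, and we add that arc.
\end{proof}

The next lemma iterates the augmentation used in \cite[Section~3.2]{bkyy} to find a rainbow arborescence with \(\lfloor n/2\rfloor\) arcs.

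\begin{lemma}[Halving]\label{lem:halving}
Let \(T\) be a rainbow arborescence with colors in \(D\), and let \(q\ge0\) be an integer. There is a rainbow forest with colors in \(D\), consisting of an arborescence containing \(T\) and at most \(q\) others, which either spans \(V\) or leaves at most \(2^{-q}|D|\) colors of \(D\) unused.
\end{lemma}

\begin{proof}
Attach new vertices to \(T\) by unused colors as long as possible. If the uncovered set \(U\) is nonempty, it is closed under the set \(J\) of unused colors.

Choose a rainbow arborescence inside \(U\), with colors in \(J\), whose vertex set \(S\) is as large as possible. Let \(z\) be its root and \(J'\subseteq J\) its unused colors. If \(S=U\), we are done. Otherwise maximality shows that \(U\setminus S\) is closed under \(J'\), so it contains the roots of these colors. Also \(R_{J'}(z)\subseteq S\), since a rainbow path from \(z\) out of \(S\) would give a larger arborescence by Lemma~\ref{lem:growth}(i). Hence Lemma~\ref{lem:growth}(iii) gives
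\[
 |J'|\le |S|-1=|J|-|J'|.
\]
One new component has therefore at least halved the number of unused colors. Repeat with \(U\setminus S\) and \(J'\).
\end{proof}

\subsection{The exact reduction}
An arborescence \emph{avoids} a set of colors if it uses none of them.

\begin{proposition}[Exact completion]\label{prop:exact-reduction}
Let \(m=n-1\), \(b=\lceil\sqrt{\mu n}\rceil\) and \(\ell=\lceil\log_2(2n)\rceil\). For every set \(H\) of \(b\ell\) colors there is a set \(X\) of at most \(3b\ell\) vertices such that every rainbow arborescence containing \(X\) and avoiding \(H\) extends to a rainbow spanning arborescence.
\end{proposition}

\begin{proof}
Split \(H\) into sets \(H_1,\dots,H_\ell\) of size \(b\). If \(v\) is not the root of a color in \(H\), then \(N_i(v)=\{f_j(v):j\in H_i\}\) has at least \(b/\mu\) elements. A sample of \(2b\ell\) independent uniform vertices misses it with probability at most
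\[
 \exp\bigl(-2b^2\ell/(\mu n)\bigr)\le e^{-2\ell}<1/(n\ell).
\]
Thus some sample meets every \(N_i(v)\). Let \(X\) consist of this sample and the roots of the colors in \(H\).

Given an arborescence as in the statement, apply Lemma~\ref{lem:halving} with \(q=\ell\) and with \(D\) the complement of \(H\). A spanning forest with at most \(\ell+1\) components needs more than \(|D|\) arcs, and \(2^{-\ell}|D|<1\). So the resulting forest uses every color of \(D\).

Let \(z_1,\dots,z_c\), with \(c\le\ell\), be the roots of its additional components. They lie outside \(X\), so we can attach \(z_i\) to \(X\) by an arc with color in \(H_i\). The result is a rainbow arborescence whose unused colors all belong to \(H\). Lemma~\ref{lem:growth}(ii) completes it.
\end{proof}

\subsection{The asymptotic reduction}
With surplus colors, no assumption on multiplicities is needed.

\begin{proposition}[Completion with surplus]\label{prop:surplus}
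Let \(1\le b\le n\) be an integer, \(K=n/b\) and \(L=\lceil\log_2(2K)\rceil\). Let \(H\) be a set of \(2bL^2\) colors, and suppose there are at least \(n+b\) other colors. There is a set \(X\) of at most \(25K\) vertices such that, if some rainbow arborescence contains \(X\) and avoids \(H\), then \(G\) has a rainbow spanning arborescence.
\end{proposition}

\begin{proof}
Split \(H\) into sets \(H_i,H_i'\), \(1\le i\le L\), of size \(bL\). Give \(v\) the weight
\[
 \omega(v)=1+|\{j\in H:r_j=v\}|.
\]
Since \(L^2\le\frac98\,2^L<\frac92K\), we have \(\omega(V)\le10n\). By Lemma~\ref{lem:growth}(iii), every set \(R_{H_i}(v)\) or \(R_{H'_i}(v)\) has weight greater than \(bL\).

Form \(X\) from \(\lceil24K\rceil\) independent samples with probabilities proportional to \(\omega\). Call \(v\) \emph{bad} if some \(R_{H_i}(v)\) misses \(X\). As \(10K\le5\cdot2^L\le e^{2.4L}\), the expected weight of the bad vertices is at most
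\[
 10nL\,e^{-2.4L}\le bL.
\]
Fix \(X\) for which this weight is at most \(bL\). Then every \(R_{H'_i}(v)\) contains a vertex that is not bad. Consequently, for each \(i\), every vertex reaches \(X\) by a rainbow walk with colors in \(H_i'\cup H_i\).

Let \(T\) contain \(X\) and avoid \(H\). Choose a set \(D\) of \(n+b\) colors outside \(H\), including those of \(T\), and apply Lemma~\ref{lem:halving} with \(q=L\). Any forest leaves more than \(b\ge2^{-L}|D|\) colors of \(D\) unused, so the forest obtained spans \(V\). Connect the root of its \(i\)th additional component to \(X\) using \(H_i'\cup H_i\), and apply Lemma~\ref{lem:growth}(i).
\end{proof}

\section{Exchanges in a simple digraph}\label{sec:exchange}

\begin{proposition}[A common closed set]\label{prop:closed}
Suppose that \(G\) is simple and \(m=n-1\). Let \(S\) be the vertex set of a largest rainbow arborescence. If \(S\ne V\), then \(U=V\setminus S\) is closed under every color.
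\end{proposition}

\begin{proof}
Call a color \emph{spare} if some rainbow arborescence spanning \(S\) omits it. By maximality, \(U\) is closed under every spare color \(j\). In particular, \(f_j\) is defined on all of \(S\). We show that every color is spare.

Take a rainbow arborescence spanning \(S\), and add an arc of an unused color leaving its root. By maximality, this arc ends in \(S\). We obtain a rainbow graph \(Q\) on \(S\) with one arc leaving each vertex and a unique directed cycle. Let \(\Gamma\) be the vertex set of the cycle, so that \(|\Gamma|\ge2\).

List \(S\setminus\Gamma\) as \(v_1,\dots,v_q\) in order of nonincreasing distance to \(\Gamma\) in \(Q\). Put \(B_k=\{v_1,\dots,v_k\}\). No arc of \(Q\) leaves \(S\setminus B_k\). Let \(J_k\) consist of all colors except those of the arcs of \(Q\) leaving \(v_{k+1},\dots,v_q\). Then
\begin{equation}\label{eq:pool}
 |J_k|=n-1-(q-k)=|U|+|\Gamma|-1+k>|U\cup B_k|.
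\end{equation}

We prove the following by induction on \(k\). For each \(j\in J_k\), there is a rainbow arborescence \(T_j\) spanning \(S\) which omits \(j\), has its root in \(\Gamma\), and uses only arcs of \(Q\) at tails outside \(B_k\).

For \(k=0\), delete a cycle arc from \(Q\), choosing the one of color \(j\) if there is one. Suppose the assertion holds for some \(k<q\), and put \(v=v_{k+1}\). The colors in \(J_k\) are spare, and \(G\) is simple, so the vertices \(f_j(v)\), \(j\in J_k\), are defined and distinct. None equals \(v\). By \eqref{eq:pool}, some \(j\in J_k\) therefore satisfies \(f_j(v)\in S\setminus B_{k+1}\).

The path in \(T_j\) from \(f_j(v)\) to the root follows \(Q\), so it avoids \(v\). We may thus replace the arc leaving \(v\) in \(T_j\) by the arc of color \(j\). The new arborescence omits the unique color of \(J_{k+1}\setminus J_k\) and has the other required properties. For colors in \(J_k\), the previous arborescences still work. This completes the induction, and \(J_q\) is the set of all colors.
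\end{proof}

\section{Joins with surplus colors}\label{sec:joins}

\begin{definition}[Join]
A \emph{join} of two distinct vertices is a pair of directed walks from them to a common endpoint, with no color occurring twice in total. Walks of length zero are allowed. The \emph{length} of the join is the length of its longer walk.
\end{definition}

To connect a set of terminals, we repeatedly join two of them by fresh colors and replace them by the endpoint. When one terminal remains, Lemma~\ref{lem:growth}(i) gives a rainbow arborescence containing the original terminals. The next lemma bounds the number of colors spent.

\begin{lemma}[Short joins]\label{lem:short}
Let \(Z_1,\dots,Z_s\) be disjoint nonempty vertex sets, where \(s\ge2\), and let \(1\le p\le n\). Let \(D\) be a set of at least \(n+p-\sum_a|Z_a|\) colors. Then two vertices in different sets \(Z_a\) have a join with colors in \(D\) and length at most
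\[
 \min\left\{\eta,\ 1+\log_2(1+n/p)+\frac{6\sqrt{\mu n}}{s-1}\right\}.
\]
\end{lemma}

\begin{proof}
We grow disjoint sets \(W_a\), starting from \(W_a=Z_a\), whose vertices have depth zero. An \emph{exit} is an arc of an unused color of \(D\) that leaves some \(W_a\). At each step choose an exit whose tail has least depth. If its head lies in another of the sets, stop. Otherwise add the head to \(W_a\), with depth one greater than the tail, and mark the color as used.

At least \(n+p-\sum_a|W_a|\ge p\) colors are unused at any time. The root of each lies outside some \(W_a\), so an exit always exists. The depths of the chosen tails are nondecreasing. If the last has depth \(d\), the chosen arcs contain a join of length at most \(d+1\).

An arc \(u\to v\) of an unused color inside \(W_a\) increases depth by at most one. This is clear if \(v\in Z_a\) or \(u\) was added after \(v\). In the remaining case, the arc was an exit when \(v\) was added, and the choice of a least depth applies.

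For \(0\le i\le d\), consider the moment just before the first step whose tail has depth at least \(i\). Exactly the vertices of depth at most \(i\) are present, and every exit has its tail at depth \(i\). Take an unused color with root outside \(W_a\), and follow it from a vertex of \(Z_a\). It reaches depth \(i\) before leaving \(W_a\). So this path has at least \(i+1\) arcs, which proves \(d+1\le\eta\). If \(i\ge1\), it also contains an arc from depth \(i-1\) to depth \(i\) in \(W_a\).

Let \(c_i\) be \(n+p\) minus the number of vertices of depth at most \(i\), and put \(c_{-1}=n+p\). Thus \(p\le c_i\le2n\), and at least \(c_i\) colors are unused at the moment just considered. At least \(s-1\) of the sets \(W_a\) contain the roots of at most half of the unused colors. If such a set has \(\alpha\) vertices at depth \(i-1\) and \(\beta\) at depth \(i\), then \(\mu\alpha\beta\ge c_i/2\), and hence \(\alpha+\beta\ge\sqrt{2c_i/\mu}\). Therefore
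\[
 c_{i-2}-c_i\ge(s-1)\sqrt{2c_i/\mu}\qquad(1\le i\le d).
\]
It follows that either \(c_{i-2}>4c_i\) or
\[
 \sqrt{c_{i-2}}-\sqrt{c_i}\ge\frac{s-1}{3}\sqrt{2/\mu}.
\]
Among the odd indices \(1\le i\le d\), the first alternative occurs at most \(\frac12\log_2(1+n/p)\) times and the second at most \(3\sqrt{\mu n}/(s-1)\) times. There are at least \(d/2\) such indices, giving the second bound.
\end{proof}

When the girth is large, joins may be long. We then reuse the arcs already chosen.

\begin{lemma}[Large girth]\label{lem:girth}
If \(X\) is a set of \(t\ge1\) vertices and \(D\) has at least \(n+3tn/g\) colors, then some rainbow arborescence with colors in \(D\) contains \(X\).
\end{lemma}

\begin{proof}
All arcs below have colors in \(D\). Choose a rainbow forest \(F\) containing \(X\) with the fewest components and, subject to this, the fewest vertices. Every vertex of \(F\) is reachable from \(X\) in \(F\). Thus \(V(F)\) can be partitioned into at most \(t\) directed paths of \(F\).

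Suppose that \(F\) has distinct roots \(x,y\). For a set \(E\) of further arcs with \(F\cup E\) rainbow, let \(W_x,W_y\) be the sets reachable from \(x,y\) in \(F\cup E\). These sets are disjoint. Otherwise, apply Lemma~\ref{lem:growth}(i) at a common vertex, and keep the arcs of \(F\) at the vertices that cannot reach it. This gives a forest containing \(X\) with fewer components.

Choose \(E\) to maximize \(|W_x|+|W_y|\) and then to minimize \(|E|\). Every color is used by \(F\cup E\), since an unused color would have an arc leaving \(W_x\) or \(W_y\). Choose trees in \(F\cup E\) spanning \(W_x,W_y\) and directed away from \(x,y\). By minimality they contain all of \(E\). In particular, the arcs of \(E\) have distinct heads.

Let \(P\) be a path of the partition, and let \(v_1,\dots,v_c\) be the heads of arcs of \(E\) on \(P\), in their order along \(P\). They lie in the same one of the two trees. The tree path to \(v_i\) passes through \(v_{i+1}\). If it did not, we could continue from \(v_i\) along \(P\) to \(v_{i+1}\), and the arc of \(E\) entering \(v_{i+1}\) would be redundant.

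Thus the tree path from \(v_{i+1}\) to \(v_i\) and the segment of \(P\) from \(v_i\) to \(v_{i+1}\) form a closed walk, of length at least \(g\). These tree paths concatenate to one path, as do the segments. Hence \((c-1)g\le2n\), and \(c\le3n/g\). Counting arcs by their heads gives
\[
 |D|=|F\cup E|<|V(F)|+\bigl(n-|V(F)|\bigr)+3tn/g,
\]
a contradiction.
\end{proof}

\section{Joins with missing colors}\label{sec:stars}

In Proposition~\ref{prop:exact-reduction} the terminals must be connected with fewer than \(n-1\) colors. This is sometimes impossible.

\begin{example}[Stars with distinct roots]\label{ex:stars}
Let \(V=\{u_0,\dots,u_{n-1}\}\), and let \(A_j\) consist of all arcs entering \(u_j\), for \(1\le j<n\). A rainbow set has at most one arc entering each vertex. So every rainbow arborescence is a path, and \(u_1,u_2\) have no join avoiding colors \(1\) and \(2\).
\end{example}

We show that every failure resembles this example. Throughout the section, assume that \(m=n-1\), that \(\mu\le n^{1/8}\), that \(n\) is sufficiently large, and that the roots \(r_j\) are not all equal. Put
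\[
 b=\lceil\sqrt{\mu n}\rceil,\qquad
 \ell=\lceil\log_2(2n)\rceil,\qquad
 k=50b\ell^2,\qquad
 k'=k+17b(\mu+2).
\]
Then
\begin{equation}\label{eq:small}
 \mu^2k'=O\bigl(n^{15/16}\ell^2\bigr)=o(n).
\end{equation}

Call a vertex \emph{heavy} if it is the root of more than \(n/3\) colors, and \emph{light} otherwise. There are at most two heavy vertices. Fix a rainbow set \(E_0\) consisting of one arc from each heavy vertex to a light vertex. If there is one heavy vertex, any color not rooted there supplies the arc. If there are two, use at each a color rooted at the other; at most \(\mu\) of these colors lead directly to the other heavy vertex.

\begin{definition}[Star system]
A \emph{star system} is a set \(J\) of at least \(n-n/(10\mu)\) colors, together with distinct vertices \(u_j\), \(j\in J\), such that
\[
 f_j(u_i)=u_j\qquad\text{whenever }i,j\in J,\ i\ne j,\ u_i\ne r_j.
\]
\end{definition}

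\begin{lemma}[Completing a star system]\label{lem:stars}
If \(G\) has a star system, then it has a rainbow spanning arborescence.
\end{lemma}

\begin{proof}
Reserve a color \(j^*\in J\) not used by \(E_0\). Let \(P\) consist of \(r_{j^*}\), the heavy vertices, and all vertices outside \(\{u_j:j\in J\}\). Then \(|P|\le n/(10\mu)+3\). We build a spanning forest, starting with the arcs of \(E_0\).

Give each light vertex of \(P\) an arc leaving \(P\), with a new color other than \(j^*\). This is possible because such a vertex has at least \(2n/3-1\) outgoing arcs, at most \(\mu|P|\) of them end in \(P\), and at most \(|P|+1\) colors are excluded. No cycle is created, and no root of the forest now lies in \(P\).

For each unused color outside \(J\), choose an isolated vertex other than its root, and add the arc of that color leaving it. The forest has at most \(n/5+3\) arcs during this stage, so such a vertex exists.

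Next consider the unused colors \(j\in J\setminus\{j^*\}\) in turn. At least two colors are unused, so there are at least three components. One of them neither contains \(u_j\) nor is rooted at \(r_j\). Its root is some \(u_i\) with \(i\ne j\), and we add the arc \(u_i\to u_j\) of color \(j\). At the end there are two components. Neither is rooted at \(r_{j^*}\), so the same step works for \(j^*\).
\end{proof}

\begin{proposition}[Joins or stars]\label{prop:dichotomy}
Let \(X\) be a set of \(s\ge2\) light vertices, let \(D\) be a set of at least \(n-k\) colors, and put \(d=1+\ell+6b/(s-1)\). Either two vertices of \(X\) have a join of length at most \(d+3\) with colors in \(D\), or \(G\) has a star system.
\end{proposition}

\begin{proof}
Assume that there is no such join, and fix distinct \(x,y\in X\). Note that \(d\le8b\).

\smallskip
\emph{Step 1: common destinations.}
We construct vertices \(w_1,\dots,w_{\mu+2}\) and disjoint sets \(C_1,\dots,C_{\mu+2}\subseteq D\), each of size at most \(17b\). For every \(a\), each of \(x,y\) will have a rainbow walk to \(w_a\) of length at most \(d+1\) with colors in \(C_a\).

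Let \(D'\) be \(D\) minus the sets already constructed, so \(|D'|\ge n-k'\). At least \(n/3-k'\) colors of \(D'\) are rooted at neither \(x\) nor \(y\). Choose among them a set \(I\) of \(k'\) colors for which both \(i\mapsto f_i(x)\) and \(i\mapsto f_i(y)\) are injective. A greedy choice works by \eqref{eq:small}, since each chosen color excludes at most \(2\mu\) colors.

Consider the sets
\[
 \{x\}\cup\{f_i(x):i\in I\},\qquad
 \{y\}\cup\{f_i(y):i\in I\},\qquad
 \{z\}\quad(z\in X\setminus\{x,y\}).
\]
Two of them have walks of length at most \(d\) to a common vertex, with all colors distinct and in \(D'\setminus I\). If the sets are not disjoint, take walks of length zero. Otherwise apply Lemma~\ref{lem:short} with \(p=1\): their total size is at least \(2k'+2\), and \(|D'\setminus I|\ge n-2k'\).

Prefix arcs with colors in \(I\) where necessary, so that the walks start at distinct vertices of \(X\). By assumption they do not form a join. Hence they start at \(x\) and \(y\), with first arcs of the same color. Take their endpoint as \(w_a\) and their at most \(2d+1\) colors as \(C_a\).

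The vertices \(w_a\) are distinct, since otherwise two of the sets \(C_a\) would supply a join.

\smallskip
\emph{Step 2: almost every color has one destination.}
Let \(D''=D\setminus\bigcup_a C_a\), and consider all arcs \(w_a\to f_j(w_a)\) with \(j\in D''\). Two of them with the same head must share their tail or their color, as otherwise they extend the walks of Step~1 to a join. It follows that the arcs with a given head either all have one color or all have one tail. In the latter case there are at most \(\mu\) of them.

At each head, divide one unit of weight equally among these arcs. The total weight is at most \(n\). Each color has at least \(\mu+1\) arcs and receives at least \(1/\mu\) from each of its heads. It receives the whole unit from a head shared by two of its arcs. Thus every color receives at least \(1\), and a color with more than one head receives at least \(1+1/\mu\).

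Let \(J\subseteq D''\) be the set of colors with only one head, and call that head \(u_j\). The vertices \(u_j\) are distinct. Moreover \(|D''|+|D''\setminus J|/\mu\le n\), so
\begin{equation}\label{eq:centers}
 |J|\ge n-(\mu+1)k'.
\end{equation}

\smallskip
\emph{Step 3: the star system.}
Each color of \(J\) has an arc at two or more of the vertices \(w_a\). For distinct \(i,i'\in J\), we can therefore walk from \(x\) to \(u_i\) and from \(y\) to \(u_{i'}\) through different vertices \(w_a\). These walks have length at most \(d+2\). Their colors are all distinct, and only \(i,i'\) belong to \(D''\). Since there is no join of length at most \(d+3\), the following hold whenever the arcs involved exist:
\begin{enumerate}
\item[(a)] \(f_j(u_i)\ne u_{i'}\) for distinct \(i,j,i'\in J\);
\item[(b)] \(f_j(u_i)\ne f_{j'}(u_{i'})\) for distinct \(i,j,i',j'\in J\).
\end{enumerate}

For each vertex outside \(\{u_j:j\in J\}\) that has the form \(f_j(u_i)\) with \(i\ne j\), choose one such pair \(i,j\). Delete all chosen colors from \(J\). By \eqref{eq:centers} and \eqref{eq:small}, at least \(n-3(\mu+1)k'\ge n-n/(10\mu)\) colors remain.

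Let \(i\ne j\) be remaining colors with \(u_i\ne r_j\). By (b), \(f_j(u_i)=u_{i'}\) for some \(i'\) in the original set \(J\). By (a) and the absence of loops, \(i'=j\). The remaining colors form a star system.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
We use induction on \(n\), starting from the trivial case of one vertex. If a largest rainbow arborescence is not spanning, Proposition~\ref{prop:closed} gives a proper subset \(U\) closed under every color. Restrict any \(|U|-1\) colors to \(U\). By induction, they have a rainbow arborescence spanning \(U\). It contains every \(r_j\), so Lemma~\ref{lem:growth}(ii) extends it to \(V\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If all roots coincide, apply Lemma~\ref{lem:growth}(ii) to that single vertex. Otherwise use the notation of Section~\ref{sec:stars}. By Lemma~\ref{lem:stars}, we may assume that there is no star system.

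Choose a set \(H\) of \(b\ell\) colors not used by \(E_0\), and let \(X\) be given by Proposition~\ref{prop:exact-reduction}. Start with the arc set \(E_0\) and the terminals \(X\). Whenever a terminal is heavy, replace it by the head of its arc in \(E_0\). While \(s\ge2\) terminals remain, apply Proposition~\ref{prop:dichotomy} to the unused colors outside \(H\). Add the resulting join, and replace its two terminals by its endpoint.

The value of \(s\) decreases at every step, and \(1+\ln n\le\ell\). So the joins use at most
\[
 \sum_{s=2}^{|X|}\left(2\ell+8+\frac{12b}{s-1}\right)
 \le3b\ell(2\ell+8)+12b\ell\le42b\ell^2
\]
colors in total. At least \(n-3-b\ell-42b\ell^2\ge n-k\) colors are thus available at every step, as the proposition requires.

At the end, all vertices of \(X\) reach one vertex in a rainbow arc set avoiding \(H\). Lemma~\ref{lem:growth}(i) and Proposition~\ref{prop:exact-reduction} finish the proof.
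\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asymptotic}]
We have \(1\le\lambda\le n\). Put \(b=\lceil\sqrt{\lambda n}\rceil\), \(K=n/b\) and \(L=\lceil\log_2(2K)\rceil\). Then \(1\le K\le\lambda K\le b\). Also \(b\le2\sqrt{\lambda n}\) and \(L\le2\log_2(2n/\lambda)\), so it suffices to treat \(m\ge n+163bL^2\).

Reserve \(2bL^2\) colors, leaving a set \(D\) of at least \(n+161bL\) colors. By Proposition~\ref{prop:surplus}, we need only a rainbow arborescence with colors in \(D\) containing a given set of \(t\le25K\) terminals.

If \(\lambda=n/g\), Lemma~\ref{lem:girth} supplies it, because \(3t\lambda\le75b\). Otherwise join the terminals successively by Lemma~\ref{lem:short}, using singletons and \(p=b\). If \(\lambda=\eta\), the joins use at most \(2\eta t\le50b\) colors. If \(\lambda=\mu\), they use at most
\[
 \sum_{s=2}^{t}2\left(1+L+\frac{6b}{s-1}\right)
 \le4tL+12b(1+\ln t)\le160bL,
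\]
since \(t\le25b\) and \(1+\ln t\le5L\). In either case at least \(n+b\) colors remain available throughout. Lemma~\ref{lem:growth}(i) gives the required arborescence.
\end{proof}

\begin{remark}
Theorem~\ref{thm:exact} proves the conjecture for almost all instances. If \(A_1,\dots,A_{n-1}\) are independent uniform spanning arborescences, a given ordered pair is an arc of each with probability \(1/n\). Hence \(\Pr(\mu\ge q)\le n^2/q!\), which tends to zero for \(q=\lfloor n^{1/8}\rfloor\).
\end{remark}

\section{Large multiplicities}\label{sec:remaining}

We have not proved the conjecture for arbitrary multigraphs, even asymptotically. Theorem~\ref{thm:asymptotic} leaves the instances that have linear multiplicity, linear height and bounded girth at the same time. The simplest consist of many copies of a path and of its reverse, a case covered by the tree theorem of~\cite{bkyy}. In such instances a join may have linear length, and later joins may retrace it backward.

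Proposition~\ref{prop:surplus} makes no structural assumption on \(G\). Taking \(K\) large but bounded in that proposition shows that \(n+o(n)\) colors always suffice if and only if the following question has a positive answer.

\begin{problem}[Boundedly many terminals]
Fix \(t\) and \(\varepsilon>0\). If \(n\) is sufficiently large and \(m\ge(1+\varepsilon)n\), is every set of \(t\) vertices contained in a rainbow arborescence?
\end{problem}

\begin{thebibliography}{9}

\bibitem{akz}
R.~Aharoni, D.~Kotlar, and R.~Ziv,
\emph{Rainbow sets in the intersection of two matroids},
J. Combin. Theory Ser. B \textbf{118} (2016), 129--136.

\bibitem{bkyy}
K.~B\'erczi, T.~Kir\'aly, Y.~Yamaguchi, and Y.~Yokoi,
\emph{Rainbow arborescence conjecture}, arXiv:2412.15457.

\bibitem{bkyy2}
K.~B\'erczi, T.~Kir\'aly, Y.~Yamaguchi, and Y.~Yokoi,
\emph{The rainbow arborescence problem on cycles}, arXiv:2511.04953.

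\bibitem{grww}
P.~Gao, R.~Ramadurai, I.~Wanless, and N.~Wormald,
\emph{Full rainbow matchings in graphs and hypergraphs}, arXiv:1709.02665.

\bibitem{ky}
P.~Keevash and L.~Yepremyan,
\emph{Rainbow matchings in properly-coloured multigraphs}, arXiv:1710.03041.

\bibitem{kz}
D.~Kotlar and R.~Ziv,
\emph{Rainbow sets in the intersection of two matroids: a generalization of results of Drisko and Chappell},
Discrete Math. \textbf{338} (2015), 695--697.

\bibitem{rrs}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi,
\emph{A Dirac-type theorem for 3-uniform hypergraphs},
Combin. Probab. Comput. \textbf{15} (2006), 229--251.

\end{thebibliography}
\end{document}
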